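\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{fullpage}

\newcommand\ch{\operatorname{ch}}
\newcommand\xp{\mathring{\operatorname{ch}}}
\newcommand\cG{\mathcal{G}}
\newcommand\cS{\mathcal{S}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\step}[2]{\smallskip\textbf{Step #1:} #2\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A map color theorem for dynamic coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an \emph{$r$-dynamic coloring}, adjacent vertices get different colors and every
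vertex $v$ sees at least $\min\{r,d(v)\}$ colors on its neighbors.
We prove that for every $r\ge4$ and all sufficiently large $g$, the $r$-dynamic
chromatic, choice, and paint numbers have the same maximum over graphs of genus at most $g$.
This answers a question of Loeb, Mahoney, Reiniger, and Wise for large genus.
The maximum is $2\sqrt{rg}+O(r)$, and we give a Heawood-type formula for it that is exact
for almost all $g$ and too large by one for the other large $g$.
The main ingredient is an existence theorem for maps with faces of length at most $r$
in which every two vertices share a face.
We also show that the maximum has order $r+\sqrt{rg}$ for all $r\ge3$ and all $g$, and that
planar graphs are $3$-dynamically $8$-colorable, which is the case $r=3$ of a conjecture of
Song, Fan, Chen, Sun, and Lai.
\end{abstract}

\maketitle

\section{Introduction}

Following Montgomery~\cite{montgomery}, call a proper coloring of a graph $G$
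\emph{$r$-dynamic} (or \emph{$r$-hued}) if the neighborhood of each vertex $v$ receives at least
$\min\{r,d(v)\}$ colors. The fewest colors in such a coloring is $\chi_r(G)$.
The least $k$ such that an $r$-dynamic coloring can be chosen from arbitrary lists of size $k$
is $\ch_r(G)$. A third parameter comes from the game of Schauz~\cite{schauz} and Zhu~\cite{zhu}.

\begin{definition}
In each round, Lister marks a nonempty set of uncolored vertices, and Painter gives a new color
to an independent subset of it. The \emph{$r$-dynamic paint number} $\xp_r(G)$ is the least $k$
for which Painter can guarantee that every vertex is colored by the $k$th round in which it is
marked and that the final coloring is $r$-dynamic.
\end{definition}

Always $\chi_r(G)\le\ch_r(G)\le\xp_r(G)$. Let $\cG_g$ be the family of graphs that embed in the
orientable surface of genus $g$. We write $\chi_r(\cG_g)$, $\ch_r(\cG_g)$, and $\xp_r(\cG_g)$ for
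the maxima of the three parameters over $\cG_g$.

For $r=1$ and $g>0$, the Map Color Theorem of Heawood~\cite{heawood} and Ringel and
Youngs~\cite{RY} shows that all three maxima equal $\floor{(7+\sqrt{1+48g})/2}$.
The same holds for $r=2$, by work of Chen et al.~\cite{CFLSS} and Mahoney (see~\cite{LMRW}).
Loeb, Mahoney, Reiniger, and Wise~\cite{LMRW} showed that all three maxima are $10$ when $r=3$ and $g=1$,
and that $\xp_r(\cG_g)\le(2g+2)(r+1)+3$ when $g\ge3$ and $r\ge4g+5$.
They asked for tight bounds when $r>3$, and whether $\chi_r(\cG_g)=\xp_r(\cG_g)$ whenever
$(r,g)\ne(1,0)$. For fixed $g$ and growing $r$, a theorem of Amini, Esperet, and van den
Heuvel~\cite{AEH} gives $\ch_r(\cG_g)=(\frac32+o(1))r$.
We treat the regime of the Map Color Theorem, where $r$ is fixed and $g$ grows.

The role of complete graphs is played by the following objects.
An \emph{$r$-system} is a hypergraph whose edges have between $2$ and $r$ vertices.
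Its \emph{genus} is the genus of its incidence graph, and its \emph{shadow} is the graph in which
two vertices are adjacent when they lie in a common edge.
Let $\gamma_r(n)$ be the least genus of an $r$-system with shadow $K_n$, and let
\[ N_r(g)=\max\{n:\gamma_r(n)\le g\}. \]
An $r$-dynamic coloring of the incidence graph of an $r$-system properly colors the shadow, so
$\chi_r(\cG_g)\ge N_r(g)$.
For $r\ge3$ and $d=q(r-2)+s$ with $0\le s<r-2$, put
\[ \kappa(d)=\frac{q(r-2)}{r}+\frac{s}{s+2},\qquad
\beta_r(n)=\frac{n\,\kappa(n-1)-2n+4}{4},\qquad
h_r(g)=\max\{n:\beta_r(n)\le g\}. \]
The function $\kappa$ is increasing, and $d/r\le\kappa(d)\le d/r+1$. Hence $h_r(g)=2\sqrt{rg}+O(r)$.
Since $\beta_3(n)=(n-3)(n-4)/12$, the number $h_3(g)$ is Heawood's.
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $r\ge4$ there is a $g_0$ such that, for all $g\ge g_0$,
\[ \chi_r(\cG_g)=\ch_r(\cG_g)=\xp_r(\cG_g)=N_r(g)
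\qquad\text{and}\qquad h_r(g-r)\le N_r(g)\le h_r(g). \]
\end{theorem}

We have $4\beta_r(n+1)-4\beta_r(n)\ge n/r-2$. So for large $g$ the two bounds on $N_r(g)$ differ by at
most one, and they differ for only $O_r(\sqrt x)$ of the genera $g\le x$.
Thus the three maxima equal $h_r(g)$ for almost all $g$.
Both parts of Theorem~\ref{thm:main} rest on an analogue of the Ringel--Youngs theorem.

\begin{theorem}\label{thm:maps}
If $r\ge4$ and $n$ is sufficiently large, then $\beta_r(n)\le\gamma_r(n)<\beta_r(n)+r$.
If also $r-2$ divides $n-1$ and $r(r-2)$ divides $n(n-1)$, then $\gamma_r(n)=\ceil{\beta_r(n)}$.
\end{theorem}

The closest earlier work concerns $r=4$, where shadows correspond to drawings with at most one
crossing per edge. For these, Ringel~\cite{ringel} proved a Heawood-type upper bound.
Korzhik showed that it is sharp up to an additive constant~\cite{korzhik1}, and up to one color on
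nonorientable surfaces of large genus~\cite{korzhik2}.
Our construction is of a different kind and works for every $r\ge4$.
Theorems from design theory can split $K_n$ into faces, but the resulting space may be pinched at
each vertex many times. We plant small switches in advance and use them to remove all pinches but one.

For planar graphs, Song et al.~\cite{song} extended Wegner's conjecture~\cite{wegner} to dynamic coloring.
Their conjecture states in particular that $\chi_r(\cG_0)\le r+5$ for $3\le r\le7$.
For $r=3$, the bound $10$ from~\cite{LMRW} was lowered to $9$ by Wei and Chen~\cite{WC};
see~\cite{GU} for a current account. We prove the conjectured bound.

\begin{theorem}\label{thm:plane}
If $G$ is a planar graph, then $\chi_3(G)\le8$.
\end{theorem}

Some planar graphs need $7$ colors~\cite{wegner,LMRW}, so $\chi_3(\cG_0)\in\{7,8\}$.

In Section~\ref{sec:framework}, we relate dynamic coloring to shadows, prove Theorem~\ref{thm:plane},
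and apply Euler's formula to $r$-systems.
In Section~\ref{sec:switch}, we build the switches and the pieces that carry them.
In Section~\ref{sec:completion}, we assemble these pieces into a map.
Section~\ref{sec:general} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:maps}.
There we also find the order of magnitude of the maxima with no restriction on the genus.

\begin{theorem}\label{thm:uniform}
If $r\ge3$ and $g\ge0$, then
$\frac14(r+\sqrt{rg})\le\chi_r(\cG_g)\le\xp_r(\cG_g)\le8r+4\sqrt{rg}$.
\end{theorem}

\section{Framework for Coloring Arguments}\label{sec:framework}

In this section $r\ge3$. We use standard facts about embeddings from~\cite{MT}, and we write $e(G)$
for the number of edges of $G$ and $[n]$ for $\{1,\dots,n\}$.
The next definition is a case of the $\Sigma$-colorings of~\cite{AEH}.

\begin{definition}
A \emph{selection} $\sigma$ in $G$ assigns to each vertex $v$ a set $\sigma(v)$ of $\min\{r,d(v)\}$
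neighbors of $v$. The \emph{conflict graph} $C_\sigma$ is obtained from $G$ by making each $\sigma(v)$ a clique.
For $S\subseteq V(G)$, let $J_\sigma(S)$ be obtained from $G[S]$ by making $\sigma(v)\cap S$ a clique
for each $v\notin S$.
\end{definition}

\begin{rem}\label{rem:conflict}
Proper colorings of $C_\sigma$ are $r$-dynamic colorings of $G$.
If $C_\sigma$ is $d$-degenerate, then $\xp_r(G)\le d+1$, since Painter can treat each marked set greedily
in a degeneracy order.
If $G\in\cG_g$, then $J_\sigma(S)$ is the shadow of an $r$-system of genus at most $g$.
Its edges are the edges of $G[S]$ and the sets $\sigma(v)\cap S$ of size at least $2$ with $v\notin S$,
so its incidence graph is a subgraph of a subdivision of $G$.
Every other edge of $C_\sigma[S]$ lies within $\sigma(v)$ for some $v\in S$.
\end{rem}

As a first application we prove Theorem~\ref{thm:plane}. The idea of splitting the vertices into two
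classes with separate palettes comes from the work of Wegner~\cite{wegner} and Thomassen~\cite{thomassen}
on subcubic graphs.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take a maximum cut of $G$. Each vertex $v$ has at least $\ceil{d(v)/2}$ neighbors on the other side, and
$\ceil{d(v)/2}\ge\min\{3,d(v)\}-1$. Thus, with $r=3$, there is a selection $\sigma$ in which each $\sigma(v)$
has at most one vertex on the side of $v$.
If $S$ is either side, then $C_\sigma[S]=J_\sigma(S)$.
This graph arises from a subgraph of $G$ by replacing pairwise nonadjacent vertices of degree at most $3$
with cliques on their neighborhoods, so it is planar.
By the Four Color Theorem~\cite{AH}, four colors for each side give a proper coloring of $C_\sigma$.
\end{proof}

We next extend Heawood's count to shadows.

\begin{lemma}\label{lem:euler}
Let $J$ be the shadow of an $r$-system of genus at most $g$. If $J$ is connected, has $m$ vertices,
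and has minimum degree at least $2$, then
$\sum_{v}\kappa(d_J(v))\le2m-4+4g$.
\end{lemma}

\begin{proof}
Take an embedding of the incidence graph of minimum genus; it is cellular.
Replace the star representing each edge of the system by a polygon through its leaves (a digon if there are two).
This gives a cellular embedding of a loopless multigraph on $V(J)$ in which the polygons are faces.
While some other face has length at least $4$ and three consecutive distinct vertices, cut off a triangle
by adding an edge. In the end, each face is either \emph{proper}, meaning that it is bounded by a cycle of length
between $3$ and $r$, or has a boundary walk that alternates between two vertices.
By Euler's formula, the sum of $|f|-2$ over all faces $f$ is at most $2m-4+4g$, and no term is negative.

Fix a vertex $v$. Let each proper face $f$ at $v$ give weight $\frac12$ to the two vertices next to $v$ on $f$
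and weight $1$ to its $|f|-3$ other vertices. We claim that each $u\in N_J(v)$ receives at least $1$.
This is clear unless $uv$ is an edge of the multigraph.
In that case, since $d_J(v)\ge2$, some edge at $v$ does not end at $u$.
Hence at least two corners at $v$ have exactly one side ending at $u$, and these corners lie in proper faces.
This proves the claim.

So the numbers $|f|-2$, over the proper faces at $v$, lie in $[r-2]$ and have sum at least $d_J(v)$.
The function $j\mapsto j/(j+2)$ is increasing and concave and vanishes at $0$. Therefore the sum of
$(|f|-2)/|f|$ over these faces is at least $\kappa(d_J(v))$. Summing over $v$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:euler}
We have $\gamma_r(n)\ge\beta_r(n)$ for $n\ge3$. The shadow of an $r$-system with $m$ vertices and genus at
most $g$ has at most $r(m+2g)$ edges.
\end{cor}

\begin{proof}
The first statement is the case $J=K_n$. For the second, repeatedly delete vertices of degree at most $1$,
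and apply Lemma~\ref{lem:euler} to each remaining component. Now use $\kappa(d)\ge d/r$ and the additivity
of genus over components.
\end{proof}

\section{Switching Arguments}\label{sec:switch}

In this section and the next, $r\ge4$ is fixed, and constants in $O(\cdot)$ depend only on $r$.

A \emph{face} is now a directed cycle of length between $3$ and $r$; an \emph{$r$-face} has length $r$.
A face \emph{covers} each pair of its vertices, either as an arc or, if the two are not consecutive, as a \emph{diagonal}.
A \emph{complex} is a set of faces in which each pair is covered by at most one face, or by exactly two faces
that use it as an arc in opposite directions. The covered pairs form its \emph{shadow}.
An ordered pair is an \emph{open arc} if it is not an arc of a face but its reverse is.

The \emph{link} of a vertex $v$ is the digraph with an arc $u\to w$ for each corner $u\to v\to w$ of a face.
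Its components are directed cycles and directed paths; we call the paths \emph{strands} at $v$.
A strand at $v$ starts at $u$ if and only if $v\to u$ is open, and one ends at $w$ if and only if $w\to v$ is open.
If there are $s_v$ strands at $v$, then the degree of $v$ in the shadow is
\begin{equation}\label{eq:degree}
s_v+\sum_{f\ni v}(|f|-2).
\end{equation}

\begin{definition}
Suppose that a strand at $v$ ends at $w$ and a different strand at $v$ starts at $u$.
To \emph{splice} the first to the second, take a new vertex $x$ and add two $r$-faces, one with the corner
$w\to v\to x$ and one with the corner $x\to v\to u$. All their other vertices are new and distinct.
\end{definition}

The result is a complex in which the two strands are joined into one.
One strand at $w$ and one at $u$ grow by an arc, each new vertex has a single strand, and no other link changes.
In particular, a splice creates no cycle in any link.

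\begin{definition}
Let $\ell=r^2(r-2)$, and take vertices $z,z',y_0,\dots,y_\ell$.
Put $y'_0=y_0$, $y'_\ell=y_\ell$, and $y'_i=y_{(r-1)i\bmod\ell}$ for $0<i<\ell$.
A \emph{switch} consists of the two fans of faces
\[ (z,y_i,y_{i+1},\dots,y_{i+r-2})\quad\text{and}\quad(z',y'_i,y'_{i+1},\dots,y'_{i+r-2}),
\qquad i=0,\ r-2,\ 2(r-2),\ \dots,\ \ell-(r-2), \]
or of the reverses of all these faces. Its \emph{front} is $y_0$ and its \emph{back} is $y_\ell$.
The link of the front consists of two disjoint arcs, as does the link of the back; these four arcs are the
\emph{terminals}. To \emph{flip} the switch is to exchange $z$ and $z'$ in its faces.
\end{definition}

\begin{lemma}\label{lem:switch}
A switch is a complex with no cycle in any link. Flipping it preserves its shadow and its open arcs.
At the front and at the back, flipping exchanges the heads of the two terminals.
At every other vertex, it replaces each strand by a strand with the same ends.
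\end{lemma}

\begin{proof}
Since $\gcd(r-1,\ell)=1$, the $y'_i$ are a permutation of the $y_i$.
If $y_iy_j$ is covered by the first fan, then $i-j\equiv\pm d\pmod\ell$ with $d\in[r-2]$.
If it is covered by the second, then $i-j\equiv\pm(r-1)d'$ with $d'\in[r-2]$.
As $0<(r-1)d'\pm d<\ell$, no pair is covered by both fans. So we have a complex.

By symmetry, suppose the faces are not reversed.
Each of $z,z'$ forms a covered pair with every $y_i$ and has a single strand, from $y_\ell$ to $y_0$.
For $0<i<\ell$, the first fan gives $y_i$ a strand from $y_{i-1}$ to $y_{i+1}$, possibly through $z$,
and the second fan behaves likewise.
The terminals are $z\to y_1$ and $z'\to y'_1$ at the front, and $y_{\ell-1}\to z$ and $y'_{\ell-1}\to z'$ at the back.
All the claims follow.
\end{proof}

Thus a switch inside a larger complex can be flipped, and doing so affects the number of cycles only in the
links of its front and its back.
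We now build a complex that is rich in switches and has few open arcs.
It is an abelian lift in the sense of voltage graphs~\cite{GT}.

\begin{lemma}\label{lem:block}
There is a constant $c_r>0$ such that for all large $L$ there is a complex $Q$ of $r$-faces, with no cycle in any link,
that has the following properties. It contains a family of switches with no faces in common, and a family of
further faces called \emph{holes}. The two front terminals of each switch are called \emph{inner} and \emph{outer}.
\begin{enumerate}
\item[(a)] If the shadow of $Q$ has $e$ edges, then $Q$ has at least $c_re$ holes and $O(e/L)$ open arcs.
\item[(b)] A strand that contains an outer terminal consists of outer terminals.
A strand that contains a back terminal consists of back terminals.
Strands of the latter kind come in \emph{twin pairs}: two strands at one vertex that meet the same switches in the same order.
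\item[(c)] If all holes are deleted, then each arc $u\to v$ of a hole becomes open, and the strand at $v$ that ends at $u$
contains an inner terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a face $f_0=(v_1,\dots,v_r)$ and $r$ switches with fronts $v_1,\dots,v_r$, otherwise disjoint from $f_0$ and each other.
At each $v_i$, call one terminal inner, and splice it to the strand that contains the corner of $f_0$.
Call the resulting complex $W$. The reverse of each arc of $f_0$ lies in a face added by a splice.
Each outer terminal and each back terminal is still a strand by itself.

Call a pair a \emph{boundary pair} if it carries an open arc of $W$. Give each boundary pair its own label, with two exceptions
in each switch: $y_\ell z$ and $y_\ell z'$ share a label, and $y_\ell y_{\ell-1}$ and $y_\ell y'_{\ell-1}$ share another.
Let $\Lambda$ be the set of labels, and let $I(v)$ be the set of labels on pairs containing $v$.

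The pair $zz'$ is not covered. Neither is $y_{\ell-1}y'_{\ell-1}$.
Indeed, in the first fan $y_{\ell-1}$ lies only in the face containing $y_\ell$, and that face cannot contain $y'_{\ell-1}$,
because the second fan covers $y_\ell y'_{\ell-1}$. The same argument applies to the second fan. Consequently:
\begin{itemize}
\item[($*$)] For a covered pair $uv$, the set $I(u)\cap I(v)$ consists of the label of $uv$ if $uv$ is a boundary pair,
and is empty otherwise.
\end{itemize}
Also, the two boundary pairs at the ends of any strand have different labels.

For each $x\in\ZZ^\Lambda$ with all $|x_i|\le L$ and $\sum x_i\in\{0,1\}$, take a copy $W_x$ of $W$, with its faces reversed
when $\sum x_i=1$. Identify the copies of $v$ in $W_x$ and $W_{x'}$ whenever $x$ and $x'$ agree outside $I(v)$.
Let $Q$ be the union of the copies. Its holes are the copies of $f_0$ with $\sum x_i=0$.

Write $\mathbf e_i$ for the unit vectors. By ($*$), two copies cover a common pair only if it is a boundary pair, with label $i$ say,
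and the copies are $W_x$ and $W_{x+\mathbf e_i}$ with $\sum x_j=0$. These have opposite orientations, so $Q$ is a complex.
A strand of $W$ with end labels $i$ and $j$ is continued by copies of the same strand, through the copies indexed by
\[ \dots,\ x,\ x+\mathbf e_i,\ x+\mathbf e_i-\mathbf e_j,\ x+2\mathbf e_i-\mathbf e_j,\ \dots, \]
until a coordinate leaves its range. Hence no link has a cycle.
This also gives (b), since the two back terminals of a switch have the same end labels. Part (c) holds by the choice of the splices.

Finally, the number of copies has order $L^{|\Lambda|-1}$.
Open arcs occur only in the $O(L^{|\Lambda|-2})$ copies with some $|x_i|=L$.
Translation by a unit vector shows that the two coordinate sums occur equally often up to an error of that size. This gives (a).
\end{proof}

The same lift, with cyclic coordinates, gives a complex with long links.

\begin{lemma}\label{lem:filler}
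For each prime $L>r$ there is a complex $F$ of $r$-faces whose shadow has chromatic number $r$, in which every link is
a single cycle of length $2L$, and in which some set of \emph{marked} faces contains each vertex exactly once.
\end{lemma}

\begin{proof}
Label the arcs of a single $r$-face $1,\dots,r$ in order, so that ($*$) holds.
Repeat the construction above with copies indexed by the $x\in(\ZZ/L\ZZ)^r$ such that $\sum x_i\in\{0,1\}$.
The shadow is $r$-partite and contains $K_r$.
A vertex with labels $i,j$ lies in the faces $x+t(\mathbf e_i-\mathbf e_j)$ and $x+t(\mathbf e_i-\mathbf e_j)+\mathbf e_i$,
where $x$ is fixed with sum $0$ and $t\in\ZZ/L\ZZ$. They form one cycle in its link.
Mark the faces with $\sum x_k=\sum kx_k=0$. Since $i-j$ is invertible modulo $L$, each vertex lies in exactly one of them.
\end{proof}

\section{Completing a Map}\label{sec:completion}

We need two results from design theory.
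A graph $J$ is \emph{$H$-divisible} if $e(H)$ divides $e(J)$ and the greatest common divisor of the degrees of $H$ divides
every degree of $J$. The first result extends Wilson's theorem~\cite{wilson}, and combines work of R.~Montgomery with work of
Glock, K\"uhn, Lo, Montgomery, and Osthus.

\begin{theorem}[\cite{GKLMO,RM}]\label{thm:dense}
Let $H$ be a graph with $\chi(H)\ge4$. If $n$ is sufficiently large, then every $H$-divisible graph on $n$ vertices with
minimum degree at least $\bigl(1-\frac1{200\chi(H)}\bigr)n$ decomposes into copies of $H$.
\end{theorem}

The second is a special case of \cite[Theorem~7.4]{K3}, which is derived from~\cite{K2}.
See \cite[Section~3]{KS} for an exposition in the setting of colored oriented graphs.

\begin{theorem}[Keevash]\label{thm:keevash}
Let $H$ be a tournament on $[r]$ whose arcs are colored with two colors, both used. There is an $h$ such that for all small
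$\omega>0$ there is a $\delta>0$ for which the following holds when $n$ is large.
An oriented graph $D$ on $n$ vertices, with arcs colored by the same two colors, decomposes into copies of $H$ if:
\begin{enumerate}
\item The vector counting the arcs of each color in $D$ is an integer multiple of that of $H$. For each vertex of $D$, the vector of
its outdegrees and indegrees in the two colors is an integer combination of the corresponding vectors of vertices of $H$.
\item The copies of $H$ in $D$ can be given weights in $[\omega n^{2-r},\omega^{-1}n^{2-r}]$ so that each arc lies in copies of
total weight $1\pm\delta$.
\item Given at most $h$ vertices, and a direction and a color for each, at least $\omega n$ vertices are joined to all of them as prescribed.
\end{enumerate}
\end{theorem}

A \emph{mixed graph} has arcs and undirected edges; we call both \emph{items}.
It is \emph{balanced} if the number of arcs is divisible by $r$, and each vertex has equal indegree and outdegree and is on
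$r-3$ times that many undirected edges.
A mixed graph on $n$ vertices is \emph{$(p,c,h)$-typical} if each pair carries at most one item and the following holds for all
disjoint vertex sets $A,B,C$ of total size at most $h$: the number of vertices with arcs from all of $A$, arcs to all of $B$,
and edges to all of $C$ is
\[ (1\pm c)\,p^{|A|+|B|}\bigl((r-3)p\bigr)^{|C|}\,n. \]

\begin{lemma}\label{lem:mixed}
There is an $h\ge r$ such that for each $p_0>0$ there is a $c>0$ with the following property.
Every sufficiently large balanced $(p,c,h)$-typical mixed graph with $p\ge p_0$ decomposes into $r$-faces,
with its arcs used as arcs and its edges used as diagonals.
\end{lemma}

\begin{proof}
Let $H$ be the face $(1,\dots,r)$, with its arcs in color $1$, and with its diagonals in color $2$ and directed from smaller to larger vertices.
Give the arcs of the mixed graph color $1$. Give its edges color $2$ and orient them independently at random.
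By Chernoff's bound, some orientation $D$ has all the counts in condition (3) within a factor $1\pm2c$ of those predicted by the
densities $p$ and $p'=(r-3)p/2$ for the two colors. So (3) holds with $\omega$ depending only on $r$ and $p_0$.

Let $\pi=p^r(p')^{r(r-3)/2}$. Choosing one vertex at a time, we see that each arc of color $1$ lies in
$(1\pm O(c))\,r\pi n^{r-2}/p$ labeled copies of $H$, and each arc of color $2$ lies in
$(1\pm O(c))\,\frac{r(r-3)}2\pi n^{r-2}/p'$. The main terms agree, so equal weights give (2) when $c$ is small.

The vertices $r$ and $r-2$ of $H$ have degree vectors $(1,1,0,r-3)$ and $(1,1,1,r-4)$.
These generate all integer vectors $(d,d,a,b)$ with $a+b=(r-3)d$. Thus (1) follows from balance.
\end{proof}

We also use a simple fact about prescribed degrees.

\begin{lemma}\label{lem:factor}
Let $J$ have $n$ vertices and minimum degree at least $0.99n$, where $n$ is large. Let $d_v$ be integers with even sum such that
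$\varphi\le d_v\le3\varphi\le n/100$ for some $\varphi>0$. Then $J$ has a subgraph in which each $v$ has degree $d_v$.
\end{lemma}

\begin{proof}
Among the subgraphs with degrees at most $d_v$, let $J'$ have the most edges, and suppose that it is not as required.
By parity, there are two deficient vertices $u,v$, or one vertex $u=v$ deficient by at least $2$.
Let $A$ be the set of vertices that are not joined to both $u$ and $v$ in $J-E(J')$. Then $|A|\le0.05n$.
By maximality, no vertex outside $A$ is deficient. Their degrees in $J'$ sum to at least $0.95n\varphi$, while at most
$0.15n\varphi$ edges of $J'$ meet $A$. So some edge $xy$ of $J'$ avoids $A$.
Replacing $xy$ with $ux$ and $vy$ contradicts maximality.
\end{proof}

We can now prove the existence theorem. In it, $P$ lists the faces of length less than $r$, and $X$ lists the pairs to be
covered more often than necessary.

\begin{theorem}\label{thm:complete}
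Let $n$ be sufficiently large. Let $P$ be a family of disjoint subsets of $[n]$ with sizes between $3$ and $r-1$,
and let $X$ be a loopless multigraph on $[n]$ with maximum degree at most $r$. Suppose that there are integers $q_v$,
with sum divisible by $r$, such that
\begin{equation}\label{eq:seed}
(r-2)q_v+\sum_{v\in f\in P}(|f|-2)=n-1+d_X(v)\qquad\text{for all }v\in[n].
\end{equation}
Put $T=\frac{r-2}r\sum_vq_v+\sum_{f\in P}(|f|-2)$. Then $\gamma_r(n)\le\ceil{(T-2n+4)/4}$.
\end{theorem}

\begin{proof}
Give each member of $P$ a cyclic order. We will add $r$-faces so that each pair is covered either once as a diagonal or by two
opposite arcs, and in addition each edge of $X$ is covered as a diagonal. Links are defined as before, since diagonals do not affect them.
We then flip switches until all links but one are single cycles.

Choose a small $\varepsilon>0$ depending only on $r$. Then choose a prime $L$ that is large in terms of $r$ and $\varepsilon$,
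and let $n$ be large in terms of $L$. Let $Q$ and $F$ be given by Lemmas~\ref{lem:block} and~\ref{lem:filler},
and let $h$ be given by Lemma~\ref{lem:mixed}.

\step{1}{Placing copies of $Q$ at random.}
By Theorem~\ref{thm:dense}, some $K_k$, with $k$ depending only on $r$ and $L$, decomposes into copies of the shadow of $Q$.
Put $Q$ on each copy to obtain a complex $Q^*$ on $k$ vertices.
By the same theorem, $K_{n'}$ decomposes into $k$-cliques for some $n'$ with $n\le n'\le n+k^2$.
Discard the cliques that have a vertex outside $[n]$ or two vertices in one member of $P$.
Each vertex of $[n]$ lies in a bounded number of discarded cliques.
For each remaining clique independently, with probability $\varepsilon$, place $Q^*$ on it by a uniformly random bijection.

Let $D_0$ be the mixed graph formed by the arcs and diagonals of all the holes.
An ordered pair in a remaining clique is an arc of $D_0$ with some probability $p$, and is an edge of $D_0$ with probability $(r-3)p$.
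By Lemma~\ref{lem:block}(a), we have $p\ge p_0$ for some $p_0>0$ that does not depend on $L$.
Let $c$ be given by Lemma~\ref{lem:mixed} for $p_0$. We claim that with positive probability
\begin{itemize}
\item $D_0$ is $(p,c/2,h)$-typical, and
\item each vertex lies in at most $2\varepsilon n$ covered pairs and has $O(n/L)$ strands.
\end{itemize}
Given at most $h$ vertices, for all but boundedly many $w$ the pairs joining them to $w$ lie in distinct remaining cliques.
So the counts in the first statement have the right expectations up to a bounded error.
The expectations in the second are at most $\varepsilon n$ and $O(n/L)$, by Lemma~\ref{lem:block}(a).
Each count depends on $O(n)$ independent choices, and each choice changes it by at most $k$.
By the bounded differences inequality, a deviation of $n^{2/3}$ has superpolynomially small probability.
There are polynomially many counts, so the claim holds. Fix such an outcome, and add the faces of $P$.

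\step{2}{Joining the switches.}
For each $i\in[n-1]$, add a \emph{transfer switch} with front $i$, back $i+1$, and all other vertices new.
Regard its two front terminals as a twin pair of strands, and likewise its two back terminals.
For $v\in[n]$, let $(A_1,B_1),\dots,(A_t,B_t)$ be the twin pairs at $v$, and let $O_1,\dots,O_s$ be the strands of outer terminals at $v$.
Using new vertices, splice these strands together in the order
\[ A_1,\dots,A_t,\ B_1,\dots,B_t,\ O_1,\dots,O_s. \]
Call the result the \emph{main strand} at $v$. By Lemma~\ref{lem:block}(b), it contains no corner of a hole.

When a splice at another vertex lengthens a strand at $u$, that end of the strand becomes a new vertex.
No splice is performed at a new vertex, so each end of a strand is lengthened in this way at most once.
Hence, in the shadow, each new vertex has at most $K$ neighbors, for some $K$ depending only on $r$,
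and each vertex of $[n]$ has $O(n/L)$ new neighbors. The number $N$ of new vertices is $O(n^2/L)$.

We now move the new vertices into $[n]$ one at a time, regarding the vertices of $[n]$ as already placed.
A pair in $[n]$ is \emph{used} once it is the image of a covered pair. When placing $u$, we avoid
\begin{itemize}
\item the at most $n/10$ vertices that have already received at least $10N/n$ new vertices,
\item the positions of the at most $K^2+K$ vertices that are adjacent to $u$ or share a new neighbor with $u$, and
\item the vertices that form a used pair with the position of a neighbor of $u$.
\end{itemize}
By the first rule, each vertex always lies in at most $2\varepsilon n+O(n/L)\le3\varepsilon n$ used pairs.
So the third rule excludes at most $3\varepsilon Kn$ vertices, and a position is available when $\varepsilon\le1/(10K)$.
Distinct covered pairs go to distinct pairs, and each face and each switch keeps distinct vertices.
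We obtain a complex $M$ on $[n]$ whose links are disjoint unions of the previous links. In particular, they have no cycles.

Let $s_v$ be the number of strands at $v$ in $M$, and let $m_v$ be the number of $r$-faces of $M$ at $v$.
There is an $\eta$ with $1/L\le\eta=O(1/L)$ such that $s_v\le\eta n$ for all $v$.

\step{3}{Adjusting the degrees.}
Let $\lambda$ be $2r$ times the number of edges in the shadow of $F$. Choose integers $z_v$ with
\[ \eta n\le z_v<\eta n+\lambda\qquad\text{and}\qquad z_v\equiv q_v-m_v-s_v\pmod\lambda. \]
Both $\sum q_v$ and $\sum m_v$ are divisible by $r$, so $r$ divides $\sum(s_v+z_v)$.

We check that $\sum z_v$ is even. Let $\rho=\sum_{f\in P}|f|$.
The arcs of faces of $M$ and the open arcs of $M$ together form opposite pairs, so $\rho+\sum m_v+\sum s_v$ is even.
Now sum \eqref{eq:seed} over $v$. We have $j(j-2)\equiv j\pmod2$ for every $j$, and $r$ divides $\sum q_v$, so $\rho+\sum q_v$ is even.
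Hence $\sum z_v$ is even.

By two applications of Lemma~\ref{lem:factor}, there are edge-disjoint graphs $Z$ and $R$, made of pairs not covered by $M$, with
\[ d_Z(v)=z_v\qquad\text{and}\qquad d_R(v)=(r-3)(s_v+z_v)-d_X(v). \]
The second degree sum is even because $r(r-3)$ is even.
Let $J$ consist of the pairs that are not covered by $M$ and are not in $Z$ or $R$. By \eqref{eq:degree} and \eqref{eq:seed},
\[ d_J(v)=(r-2)(q_v-m_v-s_v-z_v)\equiv0\pmod\lambda. \]

\step{4}{Covering most pairs.}
The degrees of $J$ are multiples of $\lambda$, so $J$ is divisible by the shadow of $F$.
They are also at least $(1-\frac1{200r})n$, since $\varepsilon$ and $\eta$ are small.
By Theorem~\ref{thm:dense}, $J$ decomposes into copies of the shadow of $F$. Put $F$ on each copy.
Each vertex lies in at most $n/(2L)$ copies, and hence in at most $n/(2L)$ marked faces.

Delete all marked faces and all holes, and call the resulting complex $M'$. No link of $M'$ has a cycle.
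What remains to be covered is a mixed multigraph $D$. Its arcs are the open arcs of $M'$ and both orientations of each edge of $Z$.
Its edges are the diagonals of the deleted faces and the edges of $R$ and $X$.
By Step 3, $D$ is balanced. It contains $D_0$, whose items we call \emph{regular}.
Each vertex is on $O(n/L)$ irregular items.

\step{5}{Covering the remaining items.}
Call a regular arc $v\to w$ \emph{safe} if the strand of $M'$ at $v$ that starts at $w$ ends at a vertex $u$ for which $u\to v$ is regular.
Different strands at $v$ have different ends, so only $O(n/L)$ regular arcs leaving $v$ are unsafe.

Take the irregular items in turn. Cover each by an $r$-face whose other items are regular and not yet covered.
If the item is an arc $u\to v$, require also that the next arc $v\to w$ of the face be safe.
To do this, choose the other $r-2$ vertices one at a time, avoiding vertices that have already been chosen $n/\sqrt L$ times.
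There are $O(n^2/L)$ choices in all, so this rule excludes $O(n/\sqrt L)$ vertices.
It also keeps the number of covered regular items at each vertex at $O(n/\sqrt L)$.
Typicality offers at least $p_0^rn/2$ candidates for each choice, and only $O(n/\sqrt L)$ of them are forbidden.
Since $L$ is large, the process succeeds.

The items still uncovered form a balanced mixed graph, which differs from $D_0$ in $O(n/\sqrt L)$ items at each vertex.
It is therefore $(p,c,h)$-typical, and Lemma~\ref{lem:mixed} decomposes it into $r$-faces.
Now all pairs and all edges of $X$ are covered as required, and every link is a union of cycles.

We claim that each of these cycles contains an inner terminal.
As the links of $M'$ have no cycles, a cycle in the link of $v$ contains a corner $u\to v\to w$ of a face added in this step.
If $u\to v$ is regular, then the cycle contains the strand of $M'$ ending at $u$, and Lemma~\ref{lem:block}(c) applies.
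Otherwise $v\to w$ is safe, and Lemma~\ref{lem:block}(c) applies to the strand starting at $w$.

\step{6}{Flipping the switches.}
Fix $v$. The main strand lies on one cycle of the link of $v$.
Choose an inner terminal on each other cycle, and let $\cS_v$ be the set of switches to which these terminals belong.
Each of them has front $v$ and has its outer terminal on the main strand.
Exchanging the heads of two arcs on different cycles merges the cycles.
So, by Lemma~\ref{lem:switch}, flipping just the switches in $\cS_v$ turns the link of $v$ into a single cycle.

Now flip the switches in all the sets $\cS_v$, together with some transfer switches to be chosen below.
Apart from those in $\cS_v$, the flips that can change the number of cycles at $v$ are those with terminals on the twin strands at $v$.
Call $v$ \emph{even} or \emph{odd} according to the number of these flips.

Let $A$ be the part of the main strand from the start of $A_1$ to the end of $A_t$, and define $B$ likewise.
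These paths meet the same switches in the same order, and each flip exchanges their remaining portions.
If $v$ is even, we again get a path from the start of $A$ to the end of $A$, and a path from the start of $B$ to the end of $B$.
Then the link of $v$ is a single cycle.
If $v$ is odd, we get a path from the start of $A$ to the end of $B$, and a path from the start of $B$ to the end of $A$.
The latter closes up through the splice from $A_t$ to $B_1$, and the link of $v$ has exactly two cycles.

The $i$th transfer switch changes the parities of $i$ and $i+1$ and no others.
For $i=1,\dots,n-1$ in turn, flip it if $i$ is odd.
Afterward the links of $1,\dots,n-1$ are single cycles, and the link of $n$ has at most two cycles.

\step{7}{Computing the genus.}
Glue the faces along opposite arcs. This gives a map on a closed oriented surface, with one vertex for each cycle of each link.
The surface is connected, since any two of $1,\dots,n-1$ share a face and every face contains one of them.
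By \eqref{eq:degree} and \eqref{eq:seed}, each $v$ lies in $q_v$ faces of length $r$, so $\sum_f(|f|-2)=T$.
If the map has $n^*$ vertices, then Euler's formula shows that its genus is $(T-2n^*+4)/4$.

The vertex sets of the faces form an $r$-system with shadow $K_n$. Draw its incidence graph by placing a star in each face.
If $n^*=n$, then we have an embedding of genus $(T-2n+4)/4$.
If $n^*=n+1$, join the two copies of the vertex $n$ by an edge through a new handle, and contract this edge.
The genus becomes $(T-2n+6)/4=\ceil{(T-2n+4)/4}$.
\end{proof}

\section{General Bounds}\label{sec:general}

We first choose $P$ and $X$ so that Theorem~\ref{thm:complete} nearly matches the bound from Euler's formula.

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
The lower bound is in Corollary~\ref{cor:euler}.
Under the two divisibility conditions, apply Theorem~\ref{thm:complete} with $P$ and $X$ empty.
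Then $T=n(n-1)/r=n\kappa(n-1)$, so $\gamma_r(n)=\ceil{\beta_r(n)}$.

In general, write $n-1=q(r-2)+s$ with $0\le s<r-2$. If $s=0$, let $P$ and $U$ be empty.
Otherwise, let $P$ consist of $2\floor{n/(2s+4)}$ disjoint sets of size $s+2$, and let $U$ be the set of vertices in none of them.
Then $|U|\le2r-3$. Choose a set $U'$ disjoint from $U$ with $2\le|U'|\le2r+1$ such that $2r$ divides $nq+|U|+|U'|$.
Let $q_v=q+1$ for $v\in U\cup U'$, and let $q_v=q$ otherwise.

Equation \eqref{eq:seed} asks for $d_X(v)$ to be $r-2-s$ on $U$, to be $r-2$ on $U'$, and to be $0$ elsewhere.
These numbers have sum $(r-2)\sum q_v+|P|s(s+2)-n(n-1)$, which is even, and the largest occurs at least twice.
So they are the degrees of a loopless multigraph $X$.

The number $T$ is even, and it is the sum over $v$ of $\frac{r-2}rq_v+\sum_{v\in f\in P}\frac{|f|-2}{|f|}$.
Each term equals $\kappa(n-1)$ if $v\notin U\cup U'$, and is less than $\kappa(n-1)+1$ otherwise.
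Hence $T<n\kappa(n-1)+4r-2$, and Theorem~\ref{thm:complete} gives
$\gamma_r(n)\le(T-2n+6)/4<\beta_r(n)+r$.
\end{proof}

The proof of Theorem~\ref{thm:main} has two parts. The first is in the spirit of Dirac's theorem~\cite{dirac} that a graph
attaining Heawood's bound contains a clique of that size.
The second uses the freedom in choosing $\sigma$ to make the dynamic condition harmless at the vertices that are hardest to color.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:maps} gives $h_r(g-r)\le N_r(g)\le h_r(g)$ for large $g$, and we know that $\chi_r(\cG_g)\ge N_r(g)$.
Let $k=N_r(g)+1$. It remains to show that $\xp_r(G)\le k-1$ for each $G\in\cG_g$.
Here $k$ is large, and constants in $O(\cdot)$ depend only on $r$. By Theorem~\ref{thm:maps},
\begin{equation}\label{eq:genus}
g<\gamma_r(k)<\beta_r(k)+r,\qquad\text{and so}\qquad 4rg\le k^2+O(k).
\end{equation}

We first claim that the shadow of every $r$-system of genus at most $g$ is $(k-2)$-degenerate.
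If not, then by restricting the system we obtain a connected shadow with minimum degree at least $k-1$. Let it have $m$ vertices.
If $m=k$, then $\gamma_r(k)\le g$, which is false. If $m\ge k+1$, then Lemma~\ref{lem:euler} gives
\[ 4g\ge4+(k+1)(\kappa(k-1)-2)=4\beta_r(k)+\kappa(k-1)-2>4\beta_r(k)+4r, \]
contrary to \eqref{eq:genus}. This proves the claim.

Let $\sigma$ be any selection in $G$, and let $b=12r^3$.
Repeatedly delete from $C_\sigma$ a vertex of degree less than $k-b$, and let $S$ be the set that remains.
If $S$ is empty, then we are done by Remark~\ref{rem:conflict}.
Otherwise, let $m=|S|$ and $J=J_\sigma(S)$. By Remark~\ref{rem:conflict} and Corollary~\ref{cor:euler},
\[ \tfrac12m(k-b-r^2)\le e(J)\le r(m+2g). \]
Together with \eqref{eq:genus}, this gives $m\le k+O(1)\le2k$.
It follows that only $O(k)$ pairs in $S$ are nonadjacent in $J$.

We now choose a new set $\sigma'(v)$ for each $v\in S$ in turn, and let $\sigma'(v)=\sigma(v)$ for $v\notin S$.
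Each neighbor of $v$ in $G$ accounts for at most $r$ neighbors of $v$ in $C_\sigma$. So $d_G(v)\ge(k-b)/r\ge2k/(3r)$,
and one of the following cases applies.

\smallskip
\textbf{Case 1:} $v$ has at least $k/(3r)$ neighbors in $S$.\\
Only $O(k)$ pairs of these neighbors are nonadjacent in $J$.
By Tur\'an's theorem, some $r$ of them form a clique in $J$. Let $\sigma'(v)$ be this clique.

\smallskip
\textbf{Case 2:} $v$ has at least $k/(3r)$ neighbors outside $S$.\\
At most $rm/(12r^2)\le k/(6r)$ vertices have been placed in $12r^2$ of the new sets so far.
Let $\sigma'(v)$ consist of $r$ neighbors outside $S$ that are not among these vertices.

\smallskip
We have $C_{\sigma'}[S]=J$, which is $(k-2)$-degenerate by the claim.
Each vertex outside $S$ has at most $12r^2(r-1)<b$ neighbors in $C_{\sigma'}$ that it did not have in $C_\sigma$.
So, if we delete the vertices outside $S$ in the same order as before, then each has degree at most $k-2$ when it is deleted.
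Thus $C_{\sigma'}$ is $(k-2)$-degenerate, and $\xp_r(G)\le k-1$ by Remark~\ref{rem:conflict}.
\end{proof}

The bounds for arbitrary $r$ and $g$ need only Section~\ref{sec:framework}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $G\in\cG_g$, let $\sigma$ be any selection, and suppose that $C_\sigma[S]$ has $m$ vertices and minimum degree $d$.
A vertex $v\in S$ creates at most $\frac{r-1}2d_{G[S]}(v)$ conflicts within $S$, and $e(G[S])\le3(m+2g)$.
By Remark~\ref{rem:conflict} and Corollary~\ref{cor:euler},
\[ \tfrac12dm\le r(m+2g)+3(r-1)(m+2g)=(4r-3)(m+2g). \]
Thus $d\le8r-6+16rg/m$. Since $m>d$, we get $d\le8r-6+4\sqrt{rg}$, and Remark~\ref{rem:conflict} gives the upper bound.

The star $K_{1,r}$ shows that $\chi_r(\cG_g)>r$, which proves the lower bound when $g<r$.
For $g\ge r$, let $t=\lfloor2\sqrt{g/r}\rfloor$. Take $t$ disjoint sets of size $\floor{r/2}$, and make the union of every two of them
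an edge of an $r$-system. The shadow is complete and has at least $\sqrt{rg}/3$ vertices.
The incidence graph is connected and has at most $rt^2/2\le2g$ edges, so its genus is at most $g$.
Hence $\chi_r(\cG_g)\ge\max\{r,\sqrt{rg}/3\}\ge(r+\sqrt{rg})/4$.
\end{proof}

\section{Concluding Remarks}

A map is \emph{weakly neighborly} if every two vertices lie on a common face; see Altshuler and Brehm~\cite{AB}.
Suppose that $n$ is large, that the divisibility conditions of Theorem~\ref{thm:maps} hold, and that $\beta_r(n)$ is an integer.
Then $n^*=n$ in Step 7, and we obtain an orientable weakly neighborly map on $n$ vertices whose faces are all $r$-gons, any two
meeting in at most a vertex or an edge.

Theorem~\ref{thm:main} leaves two possible values for a sparse set of large genera.
Deciding between them amounts to finding $\gamma_r(n)$ exactly, which we have done only under divisibility conditions.

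\begin{question}
For fixed $r$, is $\gamma_r(n)-\beta_r(n)$ eventually periodic in $n$?
\end{question}

Our proof gives no useful bound on $g_0$, and the question from~\cite{LMRW} remains open for smaller genus.
Some condition is needed for the equality $\chi_r(\cG_g)=N_r(g)$, since the vertices that represent the edges of a system may
themselves conflict. For example, $N_3(1)=7$, while the Petersen graph shows that $\chi_3(\cG_1)\ge10$.

\begin{question}
Can $g_0$ in Theorem~\ref{thm:main} be taken to be polynomial in $r$?
\end{question}

Finally, the proof of Theorem~\ref{thm:plane} uses two disjoint palettes, so it does not apply to lists.
We do not know whether a color can be saved.

\begin{question}
Is every planar graph $3$-dynamically $7$-colorable?
\end{question}

A positive answer would be best possible, and would extend Thomassen's theorem~\cite{thomassen} on squares of subcubic planar graphs.

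\end{document}
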